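\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\tm}{T_{\max}}

\begin{document}
\title{A short proof of global existence and stabilization\\
in a predator-prey model with attractive transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Heihoff and Yokota proved that the Neumann problem for
\[
\left\{\begin{aligned}
u_t&=\nabla\cdot\Big[d_1\nabla u+\chi v^2\nabla\Big(\frac uv\Big)\Big]+u(m_1-u+av),\\
v_t&=d_2\Delta v+v(m_2-bu-v)
\end{aligned}\right.
\]
has bounded classical solutions in two dimensions and global weak solutions in three, and that these approach a constant state under an explicit condition on $\chi$. We give a shorter proof. One inequality for a relative entropy supplies the a priori bounds in both dimensions, and it also turns square integrability of the deviation from equilibrium into convergence. The condition on $\chi$ is unchanged. The additional hypotheses on $\sqrt{v_0}$, $\log u_0$ and $\log v_0$ in the original theorems are not needed.

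\medskip\noindent
{\bf Key words:} predator-prey model; attractive transition; relative entropy; stabilization\\
{\bf MSC 2020:} 35B40 (primary); 35K51, 92C17 (secondary)
\end{abstract}

\section{Introduction}

When one population drifts up the gradient of another, two questions arise: whether the drift can destroy solutions in finite time, and whether it can keep them away from equilibrium. These questions are usually answered by separate chains of estimates, which in turn vary with the dimension. In this paper we show that for the following model most of that work is done by a single inequality.

\medskip\noindent{\bf Problem.}\quad
Let $\Omega\subset\R^n$, $n\ge2$, be a smoothly bounded domain with outer normal $\nu$. Expanding the flux in the model of Oeda and Kuto \cite{OK} leads to
\begin{equation}\label{prob}
\left\{\begin{aligned}
&u_t=\nabla\cdot\big((d_1+\chi v)\nabla u-\chi u\nabla v\big)+f(u,v)&&\text{in }\Omega\times(0,\infty),\\
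&v_t=d_2\Delta v+g(u,v)&&\text{in }\Omega\times(0,\infty),\\
&\partial_\nu u=\partial_\nu v=0&&\text{on }\partial\Omega\times(0,\infty),\\
&u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0&&\text{in }\Omega,
\end{aligned}\right.
\end{equation}
where
\[
f(u,v):=u(m_1-u+av),\qquad g(u,v):=v(m_2-bu-v).
\]
Here $u$ is the density of predators and $v$ that of their prey. The flux describes predators whose jump rate depends on the amount of prey at the destination \cite{OL}. Throughout the paper $\Omega$ is bounded and
\begin{equation}\label{ass}
d_1,d_2,m_1,\chi,a,b>0,\quad m_2\in\R,\quad
0\le u_0,v_0\in W^{1,\infty}(\Omega),\quad u_0,v_0\not\equiv0.
\end{equation}
With $s_+:=\max\{s,0\}$, the relevant equilibrium is
\[
v_*:=\frac{(m_2-bm_1)_+}{1+ab},\qquad u_*:=m_1+av_*>0.
\]
It represents coexistence if $m_2>bm_1$ and extinction of the prey otherwise.

\medskip\noindent{\bf Related works.}\quad
Global existence and stabilization in \eqref{prob} for $n\in\{2,3\}$ are due to Heihoff and Yokota \cite{HY}, and to our knowledge theirs is the only proof available. For $n=2$ it uses an induction over $L^p$ norms and a Moser iteration. For $n=3$ it uses a coupled functional of $\io u\log u$ and $\io|\nabla v|^2/v$, which requires Hessian identities and estimates of boundary integrals. Stabilization is obtained by showing that a Lyapunov functional with logarithmic singularities remains monotone along the weak solution and tends to zero.

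Jin and Wang \cite{JW17,JW21} proved boundedness and stabilization for planar prey-taxis systems. In \cite{JW21} the diffusivity may depend on $v$, but it is assumed nonincreasing. For the Keller--Segel system with quadratic damping, the planar case was treated by Osaki et al.\ \cite{OTYM}, and Lankeit \cite{L} constructed weak solutions in all dimensions. A cooperative counterpart of \eqref{prob} with $d_1=d_2$ has been studied by Kato and Kuto \cite{KK}.

\medskip\noindent{\bf Purpose.}\quad
Our aim is to prove both main theorems of \cite{HY} by a few direct testing arguments, taking from the literature only general parabolic theory and standard facts on Sobolev spaces.

\medskip\noindent{\bf Main results.}\quad
The first theorem concerns existence.

\begin{theo}\label{theo_global}
Assume \eqref{ass}.
\begin{enumerate}
\item[\rm(i)] If $n=2$, then \eqref{prob} has exactly one classical solution with
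\[
u,v\in C^0(\bom\times[0,\infty))\cap C^{2,1}(\bom\times(0,\infty)).
\]
Both components are positive in $\bom\times(0,\infty)$, and
\[
\sup_{t>0}\big(\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}\big)<\infty.
\]
\item[\rm(ii)] If $n\ge3$, then there are nonnegative functions
\begin{align*}
u&\in L^{4/3}_{\rm loc}([0,\infty);W^{1,4/3}(\Omega))\cap L^2_{\rm loc}([0,\infty);L^2(\Omega)),\\
v&\in L^4_{\rm loc}([0,\infty);W^{1,4}(\Omega))\cap L^\infty(\Omega\times(0,\infty))
\end{align*}
such that for every $\varphi\in C_0^\infty(\bom\times[0,\infty))$,
\begin{align}
\int_0^\infty\!\!\io\big(u\varphi_t+f(u,v)\varphi\big)+\io u_0\varphi(\cdot,0)
&=\int_0^\infty\!\!\io\big((d_1+\chi v)\nabla u-\chi u\nabla v\big)\cdot\nabla\varphi,\label{weak_u}\\
\int_0^\infty\!\!\io\big(v\varphi_t+g(u,v)\varphi\big)+\io v_0\varphi(\cdot,0)
&=d_2\int_0^\infty\!\!\io\nabla v\cdot\nabla\varphi.\label{weak_v}
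\end{align}
\end{enumerate}
\end{theo}

The second describes the behavior for large times.

\begin{theo}\label{theo_stab}
Assume \eqref{ass}, and suppose that
\begin{equation}\label{cond}
m_2\le0,\qquad\text{or}\qquad
m_2>0\ \text{ and }\ \chi^2<\frac{4d_1d_2}{bm_2u_*}\Big(\frac{av_*}{m_2}+\frac4b\Big).
\end{equation}
Let $(u,v)$ be the solution obtained in the proof of Theorem \ref{theo_global}.
\begin{enumerate}
\item[\rm(i)] If $n=2$, then $u(\cdot,t)\to u_*$ and $v(\cdot,t)\to v_*$ in $C^1(\bom)$ as $t\to\infty$.
\item[\rm(ii)] If $n\ge3$, then there is a null set $N\subset(0,\infty)$ such that, as $t\to\infty$ outside $N$,
\[
u(\cdot,t)\to u_*\ \text{ in }L^1(\Omega),\qquad
v(\cdot,t)\to v_*\ \text{ in }W^{1,2}(\Omega)\cap L^p(\Omega)\ \text{ for all }p\in[1,\infty).
\]
\end{enumerate}
\end{theo}

These statements contain \cite[Theorems 1.1 and 1.2]{HY}. Condition \eqref{cond} is the one used there, whose right-hand side is infinite when $m_2\le0$. We do not need the hypotheses $\sqrt{v_0}\in W^{1,2}(\Omega)$ and $\log u_0,\log v_0\in L^1(\Omega)$. The stronger topologies and the dimensions $n\ge4$ require no extra work. As in \cite{HY}, uniqueness of weak solutions is not asserted.

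\medskip\noindent{\bf Main ideas.}\quad
The proof is organized around
\[
S:=\io\Big(u\log\frac u{u_*}-u+u_*\Big)+\|v-v_*\|_{W^{1,2}(\Omega)}^2,
\qquad R:=\io(u-u_*)^2+\io(v-v_*)^2.
\]
In Section \ref{sec_pre} we show that, for all parameter values,
\begin{equation}\label{key}
S'+S+D\le CR,
\end{equation}
where $D\ge0$ controls the integrals of $|\nabla u|^2/u$, $u^2\log u$ and $|\Delta v|^2$. No cancellation between the two equations is needed: we integrate the taxis term by parts and estimate it through $\|\Delta v\|_{L^2(\Omega)}$. This device is taken from Lankeit's construction of weak solutions \cite{L}. The additional observation is that centering the entropy at the equilibrium leaves only $R$ on the right of \eqref{key}, with no additive constant.

The quadratic damping keeps the time averages of $R$ bounded, and Section \ref{sec_global} derives Theorem \ref{theo_global} from this. For $n=2$ we apply Ladyzhenskaya's inequality, much as in the $L^2$ estimate of \cite{JW21}, and obtain a linear inequality for $\log\io u^p$ directly for every $p\ge2$. No iteration is required. For $n\ge3$ we switch off the taxis at large densities, a mechanism familiar from volume-filling models such as \cite{ABN}, and use the compactness argument of \cite{L,HY}.

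In Section \ref{sec_stab}, \eqref{key} reduces stabilization to the bound $\int_0^\infty R<\infty$. For this bound we use the Lyapunov functional and the waiting time of \cite{HY}, and we include the computation. The functional is evaluated only on smooth positive solutions, so the analysis of its behavior along the weak solution in \cite[Lemmas 4.4--4.8]{HY} becomes unnecessary. Moreover, our approximations coincide for a short time, which removes the logarithmic hypotheses on the data.

\section{Preliminaries. Local solutions and an entropy inequality}\label{sec_pre}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and fix $q:=n+3$ and $\alpha:=\frac1{2q}$. Constants $C$ may change from line to line and never depend on $t$. We use three standard results of parabolic theory.

\begin{enumerate}
\item[(A)] \emph{Local existence} \cite[Theorem on p.~17]{A}. Let $G\subset\R^2$ be open, and let $A:G\to\R^{2\times2}$ and $\Phi:G\to\R^2$ be smooth, all eigenvalues of $A$ being positive. If $w_0\in W^{1,q}(\Omega;\R^2)$ and $w_0(\bom)\subset G$, then the Neumann problem for $w_t=\nabla\cdot(A(w)\nabla w)+\Phi(w)$ with initial value $w_0$ has a unique maximal $G$-valued solution in
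\[
C^0([0,\tm);W^{1,q}(\Omega))\cap C^\infty(\bom\times(0,\tm)).
\]
If it is bounded in $W^{1,q}(\Omega)$ and stays at a positive distance from $\partial G$, then $\tm=\infty$.

\item[(B)] \emph{Gradient bounds for the Neumann heat semigroup.} For $0<t\le T$,
\[
\|\nabla e^{t\Delta}\phi\|_\infty\le C(T)\,t^{-1/2}\|\phi\|_\infty,\qquad
\|\nabla e^{t\Delta}\phi\|_\infty\le C(T)\|\phi\|_{W^{1,\infty}(\Omega)}.
\]
See \cite[Lemma 1.3]{W} for the first. The second is proved in \cite{CTT} for $\phi\in C^1(\bom)$, and follows in general by mollifying a Lipschitz extension of $\phi$.

\item[(C)] \emph{Linear $L^p$ theory} (\cite[Ch.~IV, \S9]{LSU} or \cite{DHP}, after a cut-off in time). Let $q\le p<\infty$, $\tau,\Lambda>0$ and $Q_\sigma:=\Omega\times(t-\sigma,t)$. Suppose that $w\in C^{2,1}(\overline{Q_{2\tau}})$ satisfies $w_t=\gamma\Delta w+B\cdot\nabla w+\phi$ and $\partial_\nu w=0$, where $\gamma\ge1/\Lambda$ and $\|\gamma\|_{C^{\alpha,\alpha/2}}+\|B\|_{L^\infty}\le\Lambda$ on $Q_{2\tau}$. Then
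\[
\|w\|_{W^{2,1}_p(Q_\tau)}+\|w\|_{C^{1+\alpha,(1+\alpha)/2}(\overline{Q_\tau})}
\le C(\Omega,p,\tau,\Lambda)\big(\|w\|_{L^p(Q_{2\tau})}+\|\phi\|_{L^p(Q_{2\tau})}\big).
\]
The H\"older norm is included by embedding, since $\alpha<1-\frac{n+2}p$.
\end{enumerate}

Fix $\zeta\in C^\infty(\R;[0,1])$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. For $\eps\in[0,1]$ let $F_\eps(s):=s\zeta(\eps s)$, and consider
\begin{equation}\label{approx}
\left\{\begin{aligned}
u_t&=\nabla\cdot\big((d_1+\chi v)\nabla u-\chi F_\eps(u)\nabla v\big)+f(u,v),\\
v_t&=d_2\Delta v+g(u,v)
\end{aligned}\right.
\end{equation}
with the initial and boundary conditions of \eqref{prob}. The case $\eps=0$ is \eqref{prob} itself. Note that $|F_\eps(s)|\le|s|$, that $F_\eps'$ is bounded, and that the first equation can be written as
\begin{equation}\label{nondiv}
u_t=(d_1+\chi v)\Delta u+\chi\big(1-F_\eps'(u)\big)\nabla v\cdot\nabla u
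+u\big(m_1-u+av-\chi\zeta(\eps u)\Delta v\big).
\end{equation}
Let $\bar v$ solve $\bar v'=\bar v(m_2-\bar v)$ with $\bar v(0)=\|v_0\|_\infty$. Then $\bar v\le M:=\max\{\|v_0\|_\infty,m_2\}$, and $\bar v(t)\to(m_2)_+$ as $t\to\infty$.

\begin{lem}\label{lem_loc}
For each $\eps\in[0,1]$, problem \eqref{approx} has a unique maximal solution in the class of {\rm(A)}. It satisfies
\[
u>0\quad\text{and}\quad 0<v\le\bar v\le M\qquad\text{in }\bom\times(0,\tm),
\]
and $\nabla v$ is bounded in $\Omega\times(0,T)$ for every $T<\tm$.
\end{lem}

\begin{proof}
The diffusion matrix is triangular with diagonal entries $d_1+\chi v$ and $d_2$, so (A) applies with $G=\R\times(-d_1/\chi,\infty)$. Let $T<\tm$. As $u$ and $v$ are bounded up to time $T$, the strong maximum principle gives $v>0$, and Duhamel's formula together with (B) bounds $\nabla v$. Testing the first equation with $z:=\min\{u,0\}$ now yields
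\[
\frac12\frac d{dt}\io z^2\le-d_1\io|\nabla z|^2+C\io|z||\nabla z|+C\io z^2\le C\io z^2
\qquad\text{on }(0,T).
\]
Hence $u\ge0$. The strong maximum principle, applied to \eqref{nondiv} from small positive times on, gives $u>0$. Finally, $v\le\bar v$ by comparison.
\end{proof}

The following criterion will give global existence both for $n=2$ and for $\eps>0$.

\begin{lem}\label{lem_ext}
Let $\eps\in[0,1]$. If $\sup_{t<\tm}\|u(\cdot,t)\|_{2q}<\infty$, then $\tm=\infty$, and $u(\cdot,t)$ and $v(\cdot,t)$ are bounded in $C^{1+\alpha}(\bom)$ for $t\ge1$.
\end{lem}

\begin{proof}
Let $\tau:=\frac15\min\{1,\tm\}$ and $t\in(4\tau,\tm)$. Since $|g|\le C(1+u)$, applying (C) to the second equation with $p=2q$ on $Q_{4\tau}$ bounds $v$ in $W^{2,1}_{2q}(Q_{2\tau})$ and in $C^{1+\alpha,(1+\alpha)/2}(\overline{Q_{2\tau}})$. Thus the coefficients of $\Delta u$ and $\nabla u$ in \eqref{nondiv} are admissible in (C). The last term of \eqref{nondiv} has modulus at most $C(1+u^2+|\Delta v|^2)$, so it is bounded in $L^q(Q_{2\tau})$. Applying (C) with $p=q$ therefore bounds $u(\cdot,t)$ in $C^{1+\alpha}(\bom)$. None of these bounds depends on $t$, and $v\ge0$, so $\tm=\infty$ by (A).
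\end{proof}

We turn to the main estimate. Put $U:=u-u_*$, $V:=v-v_*$ and $\kappa:=(bm_1-m_2)_+$. Since $m_2-bu_*-v_*=-\kappa$ and $\kappa v_*=0$, we have
\begin{equation}\label{fg}
f=u(aV-U),\qquad g=-v(bU+V+\kappa),\qquad \kappa V=\kappa v\ge0.
\end{equation}
Let $h(s):=s\log(s/u_*)-s+u_*$, with $h(0):=u_*$. The inequality $\log r\le r-1$, used for $r=\sqrt{u_*/s}$ and for $r=s/u_*$, shows that
\begin{equation}\label{h}
(\sqrt s-\sqrt{u_*})^2\le h(s)\le\frac{(s-u_*)^2}{u_*}\qquad\text{for all }s\ge0.
\end{equation}
We consider the nonnegative functions of time
\begin{gather*}
S:=\io\big(h(u)+V^2+|\nabla v|^2\big),\qquad R:=\io(U^2+V^2),\\
D:=\io\Big(d_1\frac{|\nabla u|^2}u+uh(u)+d_2|\Delta v|^2\Big),
\end{gather*}
and write $I[\phi](t):=\int_0^te^{s-t}\phi(s)\,ds$, so that $I[y'+y](t)=y(t)-e^{-t}y(0)$.

\begin{lem}\label{lem_entropy}
There is $C>0$ such that for all $\eps\in[0,1]$ and $t\in(0,\tm)$,
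\begin{equation}\label{entropy}
S(t)+I[D](t)\le C\big(e^{-t}+I[R](t)\big)
\end{equation}
and
\begin{equation}\label{bounds}
S(t)+I[D](t)+I[R](t)\le C.
\end{equation}
\end{lem}

\begin{proof}
We test the first equation in \eqref{approx} with $h'(u)=\log(u/u_*)$. The function $\Psi(s):=\int_{u_*}^s\zeta(\eps\sigma)\,d\sigma$ satisfies $|\Psi(u)|\le|U|$, so the taxis term contributes
\[
\chi\io\zeta(\eps u)\nabla u\cdot\nabla v=-\chi\io\Psi(u)\Delta v\le\chi\sqrt R\,\|\Delta v\|_2.
\]
For the reaction term, $uh'(u)=U+h(u)$, \eqref{h} and $v\le M$ give
\[
h'(u)f=U(aV-U)+h(u)(m_1+av-u)\le C(U^2+V^2)-uh(u).
\]
Consequently,
\begin{equation}\label{e1}
\frac d{dt}\io h(u)+\io\Big(d_1\frac{|\nabla u|^2}u+uh(u)\Big)\le CR+\chi\sqrt R\,\|\Delta v\|_2.
\end{equation}
By \eqref{fg} we have $|g|\le C(|U|+|V|)$, and hence
\begin{align}
\frac d{dt}\io\big(V^2+|\nabla v|^2\big)&=2\io(V-\Delta v)(d_2\Delta v+g)\notag\\
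&\le-2d_2\|\Delta v\|_2^2+CR+C\sqrt R\,\|\Delta v\|_2.\label{e2}
\end{align}
Moreover, \eqref{h} and $\io|\nabla v|^2=-\io V\Delta v$ imply $S\le CR+\sqrt R\,\|\Delta v\|_2$. Adding this to \eqref{e1} and \eqref{e2} and using Young's inequality, we obtain
\[
S'+S+D\le CR.
\]
Since $S$ is continuous at $t=0$ and $S(0)$ does not depend on $\eps$, applying $I$ gives \eqref{entropy}. Finally,
\[
\frac d{dt}\io u+\io u\le\io\big((1+m_1+aM)u-u^2\big)\le C-\frac12R.
\]
Applying $I$ shows that $I[R]\le C$, and \eqref{bounds} follows.
\end{proof}

\section{Global existence}\label{sec_global}

\subsection{Bounded classical solutions in the case $n=2$}

In the plane, the control of $\Delta v$ in \eqref{bounds} bounds any $L^p$ norm of $u$ in one step.

\begin{lem}\label{lem_Lp}
If $n=2$, $\eps=0$ and $p\in[2,\infty)$, then $\sup_{t<\tm}\|u(\cdot,t)\|_p<\infty$.
\end{lem}

\begin{proof}
Let $w:=u^{p/2}$. Testing the first equation with $pu^{p-1}$ and integrating the taxis term by parts once more, we find
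\[
\frac d{dt}\io u^p+2d_1\|\nabla w\|_2^2+p\io u^{p+1}\le-\chi(p-1)\io w^2\Delta v+p(m_1+aM)\io w^2.
\]
By Ladyzhenskaya's inequality $\|w\|_4^2\le C(\|\nabla w\|_2\|w\|_2+\|w\|_2^2)$ and Young's inequality, the right-hand side is at most
\[
2d_1\|\nabla w\|_2^2+C\big(1+\|\Delta v\|_2^2\big)\io u^p.
\]
By Jensen's inequality, $y:=|\Omega|^{-1}\io u^p>0$ thus satisfies $y'+py^{1+1/p}\le C(1+D)y$. Dividing by $y$ and using $py^{1/p}\ge\log y$, we arrive at
\[
(\log y)'+\log y\le C(1+D).
\]
Applying $I$ and using \eqref{bounds} bounds $\log y$ from above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_global} (i)]
By Lemmas \ref{lem_Lp} and \ref{lem_ext}, the solution for $\eps=0$ is global and obeys the asserted bound for $t\ge1$. Lemma \ref{lem_loc} gives positivity and the bound for $t\le1$.

It remains to check uniqueness in the class of the theorem, which is larger than that of (A). Let $(\tilde u,\tilde v)$ be another solution; then $\tilde v\ge0$ by the maximum principle. Put $w:=\tilde u-u$ and $z:=\tilde v-v$. The two fluxes in the first equation differ by
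\[
(d_1+\chi\tilde v)\nabla w+\chi J,\qquad J:=z\nabla u-\tilde u\nabla z-w\nabla v.
\]
On any finite interval $(0,T)$ both solutions are bounded, and so are $\|\nabla u\|_4$ and $\|\nabla v\|_\infty$ by Lemma \ref{lem_loc}. Since $W^{1,2}(\Omega)\hookrightarrow L^4(\Omega)$, it follows that $\|J\|_2\le C(\|w\|_2+\|z\|_2+\|\nabla z\|_2)$. Testing the equations for $w$ and $z$ with $w$ and $z$, respectively, we find $c=c(T)>0$ such that
\begin{align*}
\frac d{dt}\|w\|_2^2&\le c\big(\|w\|_2^2+\|z\|_2^2\big)+c\|\nabla z\|_2^2,\\
\frac d{dt}\|z\|_2^2&\le c\big(\|w\|_2^2+\|z\|_2^2\big)-2d_2\|\nabla z\|_2^2.
\end{align*}
Gronwall's lemma, applied to $2d_2\|w\|_2^2+c\|z\|_2^2$, gives $w=z=0$.
\end{proof}

\subsection{Weak solutions in the case $n\ge3$}

We now indicate the dependence on $\eps$ by a superscript where necessary.

\begin{lem}\label{lem_limit}
For $\eps\in(0,1]$ the solution $(u^\eps,v^\eps)$ of \eqref{approx} is global. There are functions $u\ge0$ and $0\le v\le M$ and a sequence $\eps=\eps_j\searrow0$ along which, for every $T>0$,
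\begin{align*}
u^\eps&\to u\quad\text{a.e., in }L^2(\Omega\times(0,T)),\text{ and weakly in }L^{4/3}((0,T);W^{1,4/3}(\Omega)),\\
v^\eps&\to v\quad\text{a.e., in }L^4(\Omega\times(0,T)),\text{ and weakly in }L^4((0,T);W^{1,4}(\Omega)).
\end{align*}
\end{lem}

\begin{proof}
Let $K:=\max\{2/\eps,\|u_0\|_\infty,m_1+aM\}$. Where $u^\eps>K$ we have $F_\eps(u^\eps)=0$ and $f\le0$. Testing with $(u^\eps-K)_+$ therefore shows that $u^\eps\le K$, and the solution is global by Lemma \ref{lem_ext}.

Fix $T>0$ and let $Q:=\Omega\times(0,T)$. All the following bounds are uniform in $\eps$. By \eqref{bounds},
\[
\int_0^T(D^\eps+R^\eps)\le Ce^T.
\]
Young's inequality, the Gagliardo--Nirenberg inequality and elliptic regularity give
\begin{gather*}
\io|\nabla u^\eps|^{4/3}\le\io\frac{|\nabla u^\eps|^2}{u^\eps}+\io(u^\eps)^2,\\
\io|\nabla v^\eps|^4\le C\|v^\eps\|_\infty^2\|v^\eps\|_{W^{2,2}(\Omega)}^2\le C\big(1+\|\Delta v^\eps\|_2^2\big).
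\end{gather*}
Thus $u^\eps$, $\nabla u^\eps$ and $\nabla v^\eps$ are bounded in $L^2(Q)$, $L^{4/3}(Q)$ and $L^4(Q)$, respectively. Hence the flux in the first equation is bounded in $L^{4/3}(Q)$, and $f(u^\eps,v^\eps)$ is bounded in $L^1(Q)$. As $W^{1,q}(\Omega)\hookrightarrow W^{1,4}(\Omega)\cap L^\infty(\Omega)$, this bounds $u^\eps_t$ in $L^1((0,T);(W^{1,q}(\Omega))^*)$. The second equation bounds $v^\eps_t$ in $L^2(Q)$.

By the Aubin--Lions lemma \cite[Corollary 4]{S}, both families are relatively compact in $L^{4/3}(Q)$. A diagonal argument gives the almost everywhere convergence and the weak convergence. Since $0\le v^\eps\le M$, also $v^\eps\to v$ in $L^4(Q)$. Finally, $\int_Qu^\eps h(u^\eps)$ is bounded and $h(s)/s\to\infty$ as $s\to\infty$. So the functions $(u^\eps)^2$ are uniformly integrable, and Vitali's theorem yields $u^\eps\to u$ in $L^2(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_global} (ii)]
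The pair $(u,v)$ from Lemma \ref{lem_limit} has the required regularity. On each $Q=\Omega\times(0,T)$, the estimate
\[
|F_\eps(u^\eps)-u|\le|u^\eps-u|+u\big(1-\zeta(\eps u^\eps)\big)
\]
and dominated convergence show that $F_\eps(u^\eps)\to u$ in $L^2(Q)$. Pairing strong with weak convergence, we obtain $F_\eps(u^\eps)\nabla v^\eps\rightharpoonup u\nabla v$ and $v^\eps\nabla u^\eps\rightharpoonup v\nabla u$ in $L^1(Q)$. The reaction terms are quadratic polynomials, so they converge in $L^1(Q)$. Passing to the limit in the weak form of \eqref{approx} gives \eqref{weak_u} and \eqref{weak_v}.
\end{proof}

\section{Stabilization}\label{sec_stab}

\subsection{Square integrability of the deviation from equilibrium}

In view of \eqref{entropy}, it is enough to show that $R$ is integrable in time. This is the only place where \eqref{cond} enters. Up to the choice of a weight, the functional $E$ below is that of \cite[Section 4.1]{HY}.

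\begin{lem}\label{lem_R}
Assume \eqref{cond}. There are $\eps_0\in(0,1]$ and $C>0$ such that $\int_0^\infty R\le C$ whenever $\eps\in[0,\eps_0]$ and the solution of \eqref{approx} is global.
\end{lem}

\begin{proof}
Fix $t_0>0$ smaller than the existence time of the solution for $\eps=0$. That solution is bounded on $[0,t_0]$, so for some $\eps_0\in(0,1]$ it also solves \eqref{approx} on this interval for every $\eps\le\eps_0$. By Lemma \ref{lem_loc}, the functions $u(\cdot,t_0)$ and $v(\cdot,t_0)$ are therefore independent of $\eps\in[0,\eps_0]$ and positive in $\bom$.

By \eqref{cond} we can choose $m>(m_2)_+$ close to $(m_2)_+$, and then $\lambda>0$, such that
\begin{equation}\label{choice}
\lambda<\frac4{b^2m}\qquad\text{and}\qquad\frac{\chi^2u_*}{4d_1d_2}\le\frac{av_*}{bm^2}+\lambda.
\end{equation}
Since $v\le\bar v$, there is $t_1>t_0$, independent of $\eps$, such that $v\le m$ for $t\ge t_1$.

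Let $H_\xi(s):=s-\xi-\xi\log(s/\xi)$ for $\xi>0$, and $H_0(s):=s$. In both cases $H_\xi\ge0$, $H_\xi'(s)=(s-\xi)/s$ and $H_\xi''(s)=\xi/s^2$ for $s>0$. Define
\[
E:=\io\Big(H_{u_*}(u)+\frac abH_{v_*}(v)+\frac\lambda2V^2\Big)\ge0\qquad\text{for }t\ge t_0.
\]
From \eqref{approx} and \eqref{fg} we compute
\begin{align*}
E'={}&-u_*\io(d_1+\chi v)\frac{|\nabla u|^2}{u^2}
+\chi u_*\io\zeta(\eps u)\frac{\nabla u}u\cdot\nabla v
-d_2\io\Big(\frac{av_*}{bv^2}+\lambda\Big)|\nabla v|^2\\
&+\io\Big[U(aV-U)-\Big(\frac ab+\lambda v\Big)V(bU+V+\kappa)\Big].
\end{align*}
By Young's inequality, the first two terms together are at most $\frac{\chi^2u_*}{4d_1}\io|\nabla v|^2$. In the last integral the terms $\pm aUV$ cancel, $\kappa V\ge0$, and $V(bU+V)\ge-b^2U^2/4$. Hence
\begin{equation}\label{lyap}
E'\le d_2\io\Big(\frac{\chi^2u_*}{4d_1d_2}-\frac{av_*}{bv^2}-\lambda\Big)|\nabla v|^2
-\io\Big(1-\frac{\lambda b^2v}4\Big)U^2-\frac ab\io V^2.
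\end{equation}
In particular $E'\le C(S+R)$. As $E(t_0)$ is finite and independent of $\eps$, \eqref{bounds} gives
\[
E(t_1)+\int_0^{t_1}R\le C.
\]
For $t\ge t_1$, \eqref{choice} and \eqref{lyap} yield $E'\le-\delta R$ with $\delta:=\min\{1-\lambda b^2m/4,\,a/b\}>0$. Thus $\int_{t_1}^\infty R\le E(t_1)/\delta$, and the lemma follows.
\end{proof}

\subsection{Decay of the entropy and proof of Theorem \ref{theo_stab}}

\begin{proof}[Proof of Theorem \ref{theo_stab}]
Let $S$ and $R$ now be formed with the solution $(u,v)$ from Section \ref{sec_global}. We claim that
\begin{equation}\label{final}
\int_0^\infty R<\infty\qquad\text{and}\qquad
S(t)\le C\big(e^{-t}+I[R](t)\big)\quad\text{for }t\in(0,\infty)\setminus N,
\end{equation}
where $N$ is a null set, and $N=\emptyset$ if $n=2$.

For $n=2$ this is Lemma \ref{lem_R} together with \eqref{entropy}. For $n\ge3$, Lemma \ref{lem_limit} gives $R^\eps\to R$ in $L^1_{\rm loc}([0,\infty))$ along $\eps=\eps_j$. Hence $R$ inherits the bound of Lemma \ref{lem_R}, and $I[R^\eps](t)\to I[R](t)$ for every $t$. For $t$ outside a null set $N$ we have $(u^\eps,v^\eps)(\cdot,t)\to(u,v)(\cdot,t)$ a.e.\ in $\Omega$, and then $v^\eps(\cdot,t)\rightharpoonup v(\cdot,t)$ in $W^{1,2}(\Omega)$ by \eqref{bounds}. Fatou's lemma and weak lower semicontinuity give $S(t)\le\liminf S^\eps(t)$. So \eqref{entropy} implies \eqref{final}.

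Since
\[
I[R](t)\le e^{-t/2}\int_0^\infty R+\int_{t/2}^\infty R\longrightarrow0,
\]
we conclude that $S(t)\to0$ as $t\to\infty$ outside $N$. By \eqref{h}, $\sqrt{u(\cdot,t)}\to\sqrt{u_*}$ in $L^2(\Omega)$, and so $u(\cdot,t)\to u_*$ in $L^1(\Omega)$. Also $v(\cdot,t)\to v_*$ in $W^{1,2}(\Omega)$, and hence in every $L^p(\Omega)$ with $p<\infty$, because $0\le v\le M$. This proves (ii).

If $n=2$, the trajectory for $t\ge1$ is relatively compact in $C^1(\bom)$ by Lemmas \ref{lem_Lp} and \ref{lem_ext} and the Arzel\`a--Ascoli theorem. The convergence therefore holds in $C^1(\bom)$, which proves (i).
\end{proof}

\end{document}
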